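\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{center}
{\bf Edgeworth Expansions and Sharp Rates for Random Character Ratios}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: The character ratio on a $k$-cycle of a Plancherel
distributed representation of $S_n$ is shown to have an Edgeworth
expansion with uniform error $O(n^{-k/2})$. This is the size of the
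largest atom, so no continuous approximation can do better. It follows
that the error in Kerov's central limit theorem is asymptotic to
$k^{3/2}/(6\sqrt{2\pi n})$ for odd $k$ and has exact order $1/n$ for
even $k$. The same expansion and rates hold for Jack measure with any
parameter, hence for graphs on perfect matchings, and for projective
representations. In particular Fulman's three conjectured
$O(n^{-1/2})$ bounds are true, and for even cycles, transpositions
included, they are not sharp.

\begin{center}
2020 Mathematics Subject Classification: Primary 05E10, Secondary
60C05, 60F05.
\end{center}

\begin{center}
Key words and phrases: character ratio, Edgeworth expansion,
exchangeable pair, Plancherel measure, Jack measure, projective
representation.
\end{center}

\section{Introduction}

Fix $k \geq 2$ and let $\cC$ be the set of $k$-cycles in $S_n$, so that
$|\cC|=\binom{n}{k}(k-1)!$. Pick one of the $n!$ eigenvalues of the
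Cayley graph generated by $\cC$ uniformly at random, and divide it by
its standard deviation. By Diaconis and Shahshahani \cite{DS}, the
outcome is distributed as
\[ W=\frac{|\cC|^{1/2}\chi^{\lambda}(\cC)}{\dim(\lambda)}, \]
where the partition $\lambda$ has the Plancherel distribution
$\dim(\lambda)^2/n!$. Kerov \cite{K1} proved that $W$ is asymptotically
normal; see also \cite{Ho} and \cite{IO}. Our subject is the error
\[ \cE_n=\sup_x |\pp(W \leq x)-\Phi(x)|, \]
where $\Phi$ is the standard normal distribution function, with density
$\varphi$.

For $k=2$, Fulman \cite{F1} obtained $\cE_n=O(n^{-1/4})$ by Stein's
method. Shao and Su \cite{SS} and Fulman \cite{F3} improved this to
$O(n^{-1/2})$. The analogous problem for Jack$_\alpha$ measure, still
with $k=2$, is treated in \cite{F2}, \cite{F3}, \cite{CGR} and
\cite{CRT}. The last two papers sharpen the dependence on $\alpha$, and
for fixed $\alpha$ their rate is again $n^{-1/2}$.

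The closest earlier work is Fulman's paper \cite{F4}, which allows any
fixed $k$. It proves an $O(n^{-1/4})$ bound in three settings: Kerov's
theorem, its analog for graphs on perfect matchings, and Ivanov's
theorem \cite{I1} on projective characters. It conjectures that
$O(n^{-1/2})$ holds in all three. Do{\l}\k{e}ga and F\'eray \cite{DF}
extended the $O(n^{-1/4})$ bound to every Jack measure and to joint
distributions. We have found no better rate in the literature for
$k \geq 3$, and none better than $n^{-1/2}$ for $k=2$.

The main result of this paper, Theorem \ref{main}, covers all Jack
measures and the projective case. It states that
\[ \sup_x |\pp(W \leq x)-\Psi_k(x)|=O(n^{-k/2}), \]
where $\Psi_k$ is $\Phi$ together with its first $k-1$ Edgeworth
corrections. In the three settings of \cite{F4} the variable $W$ has
atoms of order $n^{-k/2}$, so this error is the best possible. The true
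rate in the central limit theorem follows (Theorems \ref{cayley},
\ref{jack} and \ref{spin}):
\[ \cE_n=\frac{k^{3/2}}{6\sqrt{2\pi n}}+O(n^{-1}) \quad (k \text{ odd}),
\qquad \cE_n \asymp n^{-1} \quad (k \text{ even}). \]
For Plancherel measure the constant is also found for even $k \geq 4$.
Another consequence is that the largest multiplicity of an eigenvalue
of the Cayley graph has exact order $n!\,n^{-k/2}$.

The proof estimates $\ee(e^{\ii tW})$ for $|t|$ up to a constant times
$n^{k/2}$. Section \ref{tools} contains the probabilistic
preliminaries. Section \ref{diagrams} defines the models and gives the
facts about them that are used.

Section \ref{low} treats $|t| \leq n^{0.49}$. It uses Fulman's
exchangeable pair, together with Tikhomirov's idea \cite{T} of deriving
a differential equation for the characteristic function. The basic
identity for the pair is iterated inside the algebra of polynomial
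functions on diagrams, and each iteration gains a factor
$|t|/\sqrt{n}$. Along the way the $r$th cumulant of $W$ is seen to be
$O(n^{1-r/2})$. Cumulant estimates of this kind are due to \'Sniady and
his coauthors \cite{Sn}, \cite{DSn}, \cite{MS}.

Section \ref{high} treats the remaining frequencies and is the main new
step. One conditions on almost all of the diagram, leaving free some
small groups of corners which can be switched nearly independently.
Conditioning of this kind goes back to Dobrushin and Tirozzi \cite{DT}
for Gibbs fields. The groups are built by the pigeonhole argument of
Hilbert's cube lemma. They act on $W$ as finite difference operators,
in the manner of Weyl differencing, and this lets one match the size of
a switch to the frequency. Section \ref{rates} combines the two ranges
and works out the examples.

Some limitations should be stated. Both $k$ and $\alpha$ are fixed, and
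the constants in the error terms are not made explicit. We do not prove
a local limit theorem at single lattice points, and so for $k=2$ we
obtain the order of $\cE_n$ without its constant. Finally, the method
needs the branching structure of diagrams. It does not improve the
bounds of \cite{F4} for arbitrary groups or association schemes.

\section{Fourier Analysis for Normal Approximation} \label{tools}

Let $W$ take finitely many values and have mean $0$, variance $1$,
cumulants $\kappa_r$, and characteristic function $\psi$. Define
polynomials $P_j$ and functions $\Psi_l$ by
\[ \exp\Big(\sum_{r \geq 3}\frac{\kappa_r w^r}{r!}y^{r-2}\Big)
=\sum_{j \geq 0}P_j(w)y^j, \qquad
\Psi_l(x)=\sum_{j=0}^{l-1}P_j\Big(-\frac{d}{dx}\Big)\Phi(x). \]
Thus $\Psi_1=\Phi$, $\Psi_2=\Phi-\frac{\kappa_3}{6}(x^2-1)\varphi$, and
\[ \Psi_3=\Psi_2-\Big(\frac{\kappa_4}{24}(x^3-3x)
+\frac{\kappa_3^2}{72}(x^5-10x^3+15x)\Big)\varphi. \]
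Esseen's smoothing inequality takes the following form.

\begin{theorem} \label{esseen} (\cite{Fe}, Section XVI.3) For all $T>0$,
\[ \sup_x|\pp(W \leq x)-\Psi_l(x)| \leq \frac{1}{\pi}\int_{-T}^{T}
\Big|\psi(t)-e^{-t^2/2}\sum_{j<l}P_j(\ii t)\Big|\frac{dt}{|t|}
+\frac{24\sup|\Psi_l'|}{\pi T}. \]
\end{theorem}

Two elementary lemmas will be needed for large $t$.

\begin{lemma} \label{binom} Let $\ell$ successive events be adapted to a
filtration.
\begin{enumerate}
\item If each has probability at most $2^{-8}$ given the past, then the
chance that at least $\ell/4$ of them occur is at most $2^{-\ell}$.
\item If each has probability at least $p$ given the past, then the
chance that fewer than $p\ell/2$ of them occur is at most
$e^{-p\ell/8}$.
\end{enumerate}
\end{lemma}

\begin{proof} For part 1, a union bound over sets of
$\lceil \ell/4 \rceil$ events gives $2^{\ell}2^{-2\ell}$. In part 2 the
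count dominates a binomial $(\ell,p)$ variable, and Chernoff's bound
applies. \end{proof}

\begin{lemma} \label{bits} Let $V,Z$ be real polynomials of degree at
most $k$ with $|V|+|Z| \leq \zeta \leq 1$ on $\{0,1\}^m$. Choose
$\xi \in \{0,1\}^m$ with probability proportional to
$\exp(\sum_a \beta_a\xi_a+V(\xi))$, where $|\beta_a| \leq B$. If
$0<\omega \leq |\omega_a| \leq 1$ for all $a$, then for every integer
$M \geq 1$,
\[ \Big|\ee\exp\Big(\ii\sum_a\omega_a\xi_a+\ii Z(\xi)\Big)\Big|
\leq C\zeta^M+Cm^{kM}e^{-\omega^2m/C}, \]
where $C$ depends only on $B,k,M$.
\end{lemma}

\begin{proof} Let $\ee_0$ refer to the product measure obtained by
omitting $V$. The expectation in question is
$\ee_0(e^{\ii\sum\omega_a\xi_a}e^{V+\ii Z})/\ee_0(e^V)$, and the
denominator is at least $1/e$. Replacing $e^{V+\ii Z}$ by
$\sum_{j<M}(V+\ii Z)^j/j!$ changes the numerator by at most
$e\zeta^M$.

On $\{0,1\}^m$ this sum is a multilinear polynomial of degree at most
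$kM$, bounded by $e$. It has at most $(m+1)^{kM}$ monomials, and by
M\"obius inversion its coefficients have modulus at most $2^{kM}e$. For
each monomial the expectation factors over the coordinates, and every
factor has modulus at most $1$. At least $m-kM$ of the factors equal
$1-q_a+q_ae^{\ii\omega_a}$, where $q_a=e^{\beta_a}/(1+e^{\beta_a})$.
The squared modulus of such a factor is
$1-2q_a(1-q_a)(1-\cos\omega_a) \leq e^{-2\omega^2/C}$. \end{proof}

\section{Random Diagrams} \label{diagrams}

Subsection \ref{background} defines the two models to be studied.
Subsection \ref{onebox} describes the effect of adding one box, and
Subsection \ref{polys} expresses the characters through contents. From
now on $C$ denotes a positive constant which may change from line to
line. Constants, including those in the $O$ notation, may depend on
$k$, $\alpha$ and other fixed data, but never on $n$, on a diagram, or
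on a frequency.

\subsection{Background from representation theory} \label{background}

In the {\it Jack case}, $\alpha>0$ and $k \geq 2$ are fixed, and a
diagram is an ordinary Young diagram. A diagram $\lambda$ of size $n$
has probability
\[ \pi(\lambda)=\frac{\alpha^n n!}{\prod_{x \in \lambda}
(\alpha a(x)+l(x)+1)(\alpha a(x)+l(x)+\alpha)}, \]
where $a(x)$ and $l(x)$ are the arm and leg lengths. Let
$\Theta^{\lambda}$ be the coefficient of the power sum indexed by
$(k,1^{n-k})$ in the Jack polynomial $J^{(\alpha)}_{\lambda}$
\cite{Mac}, and put
\[ f(\lambda)=k\alpha^{-(k-1)/2}\Theta^{\lambda}, \qquad
v_n=k|\cC|^{1/2}. \]

In the {\it shifted case}, $k \geq 3$ is odd, and a diagram is the
shifted diagram $\{(i,j): i \leq j<i+\lambda_i\}$ of a partition with
distinct parts. Let $X^{\lambda}_{\mu}$ be the coefficient of Schur's
function $P_{\lambda}$ in the power sum indexed by $\mu$. Then
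$g_{\lambda}=X^{\lambda}_{(1^n)}$ counts standard shifted tableaux.
With $l(\lambda)$ the number of parts, put
\[ \pi(\lambda)=\frac{2^{n-l(\lambda)}g_{\lambda}^2}{n!}, \qquad
f(\lambda)=k|\cC|\frac{X^{\lambda}_{(k,1^{n-k})}}{g_{\lambda}}, \qquad
v_n=k(2^{k-1}|\cC|)^{1/2}. \]

In both cases $f(\lambda)=0$ if $|\lambda|<k$, and $\pi$ has total mass
$1$ on the diagrams of each size. The symbols $\pp$ and $\ee$ refer to
size $n \geq k$, and
\[ W=f/v_n. \]
Note that $v_n \asymp n^{k/2}$. The orthogonality relations give
$\ee(W)=0$ and $\ee(W^2)=1$. The three main examples of \cite{F4} are
$\alpha=1$, $\alpha=2$ and the shifted case, with exactly this $W$.

\subsection{Adding and removing a box} \label{onebox}

Let $A=\sqrt{\alpha}$ in the Jack case and $A=1$ in the shifted case,
and let $\gamma=A-A^{-1}$. The {\it content} of the box $x=(i,j)$, in
row $i$ and column $j$, is
\[ c_x=A(j-1)-A^{-1}(i-1) \quad \text{(Jack)}, \qquad
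c_x=j-i+\tfrac12 \quad \text{(shifted)}. \]
Order boxes coordinatewise. The contents of two incomparable boxes
differ by at least $A+A^{-1} \geq 2$. The boxes addable to a diagram
$\lambda$ are pairwise incomparable, as are the removable ones, and
there are at most $\sqrt{2|\lambda|}+1$ of each kind. Define
\[ \Omega(w)=\frac{w(w-\gamma)}{(w-A)(w+A^{-1})}
=1+\frac{1}{(w-A)(w+A^{-1})}. \]
Let $H_{\lambda}(z)$ be the product over $y \in \lambda$ of
$\Omega(z-c_y)$ in the Jack case, and of $\Omega(z-c_y)\Omega(z+c_y)$
in the shifted case.

For $x$ addable to $\mu$, let $u(\mu,x)>0$ be the transition
probability from $\mu$ to $\mu+x$ in the growth process associated with
$\pi$. Let $d(\mu,x)>0$ be $|\mu|+1$ times the cotransition probability
from $\mu+x$ to $\mu$. Everything needed about these numbers is in the
next lemma. The Jack case is due to Kerov \cite{K2}; see also \cite{O}.
The shifted case is in Section 3 of the arXiv version of Petrov
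\cite{P}, in the variable $z^2-\frac14$.

\begin{lemma} \label{kerov} (\cite{K2}, \cite{P}) Let $x$ range over
the addable boxes and $y$ over the removable boxes of $\lambda$. Then
$\sum_x u(\lambda,x)=1$, $\sum_y d(\lambda-y,y)=|\lambda|$, and
\begin{equation} \label{balance}
\pi(\lambda)u(\lambda,x)=\pi(\lambda+x)\frac{d(\lambda,x)}{|\lambda|+1}.
\end{equation}
In the Jack case the numbers $c_x$ and $c_y+\gamma$ interlace, and
\[ \frac{H_{\lambda}(z)}{z}=\frac{\prod_y(z-c_y-\gamma)}{\prod_x(z-c_x)}
=\sum_x\frac{u(\lambda,x)}{z-c_x}, \qquad
\frac{z}{H_{\lambda}(z)}=z-\sum_y\frac{d(\lambda-y,y)}{z-c_y-\gamma}. \]
In the shifted case $d(\lambda-y,y)=|\lambda|g_{\lambda-y}/g_{\lambda}$,
and
\[ \frac{H_{\lambda}(z)}{z^2-\frac14}=\sum_x\frac{u(\lambda,x)}{z^2-c_x^2},
\qquad
\frac{1}{H_{\lambda}(z)}=1-2\sum_y\frac{d(\lambda-y,y)}{z^2-c_y^2}. \]
\end{lemma}

For incomparable boxes $x,y$ let $\sigma(x,y)$ be $\Omega(c_x-c_y)$ in
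the Jack case and $\Omega(c_x-c_y)\Omega(c_x+c_y)$ in the shifted case.
The second formula for $\Omega$ gives
\begin{equation} \label{decay}
1 \leq \sigma(x,y) \leq 1+C(c_x-c_y)^{-2}.
\end{equation}

\begin{lemma} \label{local} There are constants $C_0,L$ such that the
following hold.
\begin{enumerate}
\item $u(\mu,x)d(\mu,x) \leq C_0$ whenever $x$ is addable to $\mu$.
\item If $\nu \subset \mu$ and $x$ is addable to both, then
\[ u(\mu,x)=u(\nu,x)\prod_{y \in \mu\setminus\nu}\sigma(x,y), \qquad
d(\mu,x)=d(\nu,x)\prod_{y \in \mu\setminus\nu}\sigma(y,x)^{-1}. \]
\item The probability that $\lambda$ has more than $L\sqrt{n}$ rows or
columns is $O(e^{-\sqrt{n}})$.
\end{enumerate}
\end{lemma}

\begin{proof} In the shifted case, (\ref{balance}) and the formula for
$d$ show that $ud$ is $1$ or $2$. In the Jack case put
$G(z)=(z-c_x)H_{\mu}(z)/z$. Then $u(\mu,x)=G(c_x)$, and
\[ \frac{z}{H_{\mu+x}(z)}
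=\frac{(z-c_x-A)(z-c_x+A^{-1})}{(z-c_x-\gamma)G(z)} \]
gives $d(\mu,x)=1/G(c_x+\gamma)$. If $x=(i,j)$, the removable boxes of
$\mu$ next to $x$ along the boundary lie in row $i-1$ and in column
$j-1$. Hence $G$ has no zero or pole in $(c_x-A^{-1},c_x+A)$. Every
point between $c_x$ and $c_x+\gamma$ is therefore at distance at least
$\min(A,A^{-1})$ from all zeros and poles. At such a point, by
interlacing, $G'/G$ is the sum of two alternating sums whose terms
decrease in modulus. So $|G'/G| \leq 2\max(A,A^{-1})$ there, and
integrating proves part 1.

In part 2, each $y \in \mu\setminus\nu$ is incomparable with $x$,
because smaller boxes lie in $\nu$ and larger ones lie outside $\mu$.
The formulas follow by comparing residues in Lemma \ref{kerov} and
using $\Omega(\gamma-w)=\Omega(w)$.

For part 3, let $\bar\lambda$ be $\lambda$ with its first row, of
length $r$, deleted. Then
$\pi(\lambda) \leq \pi(\bar\lambda)(Cn)^r/(r!)^2$. In the Jack case
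this holds because both hook factors of a box are at least
$\min(1,\alpha)(a(x)+l(x)+1)$. In the shifted case it holds because
$g_{\lambda} \leq \binom{n}{r}g_{\bar\lambda}$. Summing over
$\bar\lambda$ gives $\pp(\lambda_1=r) \leq (Ce^2n/r^2)^r$, and one sums
over $r>L\sqrt{n}$ with $L$ large. The first column is treated in the
same way in the Jack case, and a shifted diagram has at most
$\lambda_1$ rows. \end{proof}

\subsection{Polynomial functions} \label{polys}

Let $p_j(\lambda)=\sum_{x \in \lambda}c_x^j$ for $j \geq 0$, so that
$p_0(\lambda)=|\lambda|$. {\it In the shifted case only even $j$ are
used.} On diagrams with a given number of rows, $p_j$ is a polynomial
in the row lengths whose leading part is a nonzero multiple of
$\sum_i\lambda_i^{j+1}$. Thus the $p_j$ are algebraically independent.

Give $p_j$ weight $j+2$, and let $\cA_m$ be the finite dimensional
space of real polynomials in the $p_j$ of weight at most $m$. The {\it
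top part} of an element of $\cA_m$ is its component of weight $m$. For
$\alpha=1$ this is the weight filtration of \cite{IO}. With $x,y$ as in
Lemma \ref{kerov}, put
\[ U_j(\lambda)=\sum_x u(\lambda,x)c_x^j, \qquad
D_j(\lambda)=\sum_y d(\lambda-y,y)c_y^j. \]

\begin{lemma} \label{weights} One has $U_j \in \cA_j$,
$D_j \in \cA_{j+2}$, $f \in \cA_{k+1}$, and
$\partial f/\partial p_{k-1}=k$. In the Jack case the top parts of
$U_j$, $D_j$ and $f$ do not depend on $\alpha$.
\end{lemma}

\begin{proof} Since $\log\Omega(w)=w^{-2}+O(w^{-3})$, the coefficient
of $z^{-m}$ in $\log H_{\lambda}(z)$ lies in $\cA_m$. For $m \geq 2$
its top part is $(m-1)p_{m-2}$ in the Jack case. In the shifted case
only even $m$ occur, and the top part is twice this. Expanding the
identities of Lemma \ref{kerov} at infinity proves the assertions about
$U_j$ and $D_j$.

In the Jack case let $R_m$ be the $m$th free cumulant of the measure
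with moments $U_j$. It equals $U_m$ plus a universal linear combination
of products $U_{m_1}\cdots U_{m_r}$ with $r \geq 2$, all $m_i \geq 2$,
and $\sum m_i=m$. Do{\l}\k{e}ga and F\'eray (\cite{DF}, Section 3),
building on work of Lassalle, show that $f-R_{k+1}$ is a linear
combination of products $R_{m_1}\cdots R_{m_r}$ with $\sum m_i \leq k$.
Their notation for $f$ is $\mathrm{Ch}^{(\alpha)}_{(k)}$. The
assertions about $f$ follow.

In the shifted case the product defining $H_{\lambda}$ telescopes to
$N(z-\frac12)/N(z+\frac12)$, where
$N(z)=\prod_i(z+\lambda_i)/(z-\lambda_i)$. By Ivanov (\cite{I2},
Proposition 3.3; see also Section 3 of \cite{Ma}), $f(\lambda)$ is the
coefficient of $z^{-1}$ in the expansion at infinity of
\[ -\frac{2z-k}{4k}\,(z-1)\cdots(z-k+1)\,\frac{N(z)}{N(z-k)}. \]
The last ratio is $\prod_{j=1}^kH_{\lambda}(z-j+\frac12)^{-1}$. Its
coefficient of $z^{-m}$ lies in $\cA_m$, and for $m=k+1$ this
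coefficient contains the term $-2k^2p_{k-1}$. This proves the lemma.
\end{proof}

\section{Low Frequencies} \label{low}

Subsection \ref{pair} shows how an exchangeable pair acts on polynomial
functions. Subsection \ref{ode} uses this to expand the characteristic
function of $W$.

\subsection{The exchangeable pair} \label{pair}

From $\lambda$ of size $n \geq 1$, remove a box $y$ with probability
$d(\lambda-y,y)/n$, then add a box $x$ with probability
$u(\lambda-y,x)$. Call the result $\lambda'$. This is the down-up chain
used by Fulman \cite{F1}, \cite{F2}, \cite{F4}. It is reversible with
respect to $\pi$ by (\ref{balance}). It is irreducible, since boxes can
be moved one at a time to the first row. Write
$\Delta F=F(\lambda')-F(\lambda)$ and
\[ \Gamma(F_1,\ldots,F_r)(\lambda)
=|\lambda|\,\ee(\Delta F_1\cdots\Delta F_r \mid \lambda), \qquad
\cL F=\Gamma(F), \]
with the value $0$ at the empty diagram. The next lemma is close to the
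computations with up and down operators in \cite{O} and \cite{P}.

\begin{lemma} \label{gamma} If $F_i \in \cA_{m_i}$ with $m_i \geq 2$,
then $\Gamma(F_1,\ldots,F_r) \in \cA_m$, where $m=2+\sum_i(m_i-2)$. In
the Jack case its top part is determined by the top parts of the $F_i$,
in a way that does not depend on $\alpha$.
\end{lemma}

\begin{proof} Give $c_x$ and $c_y$ weight $1$. Since
$p_j(\lambda')=p_j(\lambda)-c_y^j+c_x^j$, each $\Delta F_i$ is a
polynomial of weight at most $m_i-2$ in $c_x$, $c_y$ and the
$p_j(\lambda)$. Averaging their product over $x$ replaces $c_x^j$ by
$U_j(\lambda-y)$, which has weight at most $j$ in $c_y$ and the
$p_i(\lambda)$. Summing over $y$ against $d(\lambda-y,y)$ then replaces
$c_y^j$ by $D_j(\lambda)$, which raises the weight by at most $2$. In
the shifted case only even powers appear. The last assertion follows
from these substitutions and Lemma \ref{weights}. \end{proof}

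\begin{lemma} \label{poisson} Each $F \in \cA_m$ can be written as
$\bar F-\cL G$, where $G \in \cA_m$ and $\bar F$ is a polynomial in
$p_0$ of degree at most $m/2$. Moreover $\ee(F)=\bar F(n)$,
$\ee|F|=O(n^{m/2})$, and $\ee(\Delta F)^{2r}=O(n^{r(m-2)})$ for each
integer $r \geq 1$.
\end{lemma}

\begin{proof} Assume $m \geq 2$, since otherwise $F$ is constant. By
Lemma \ref{gamma}, $\cL$ maps $\cA_m$ to itself. On the diagrams of any
one size, an element of its kernel is constant and an element of its
image has mean $0$. So the kernel and image meet trivially, and $\cA_m$
is their direct sum. An element of the kernel depends only on
$|\lambda|$. Evaluating it on one-row diagrams shows that it is a
polynomial in $p_0$, whose degree is at most $m/2$ by algebraic
independence. This gives the decomposition and the formula for
$\ee(F)$. Applying that formula to $F^2$ and to $\Gamma(F,\ldots,F)$
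gives the two bounds. \end{proof}

\subsection{Expansion of the characteristic function} \label{ode}

For real $\theta$ put $\phi(\theta)=\ee(e^{\ii\theta f})$ and
$\tau=|\theta|n^{(k-1)/2}$.

\begin{lemma} \label{iterate} Fix $m \geq 2$, $F \in \cA_m$ and
$M \geq 0$. There are polynomials $a_j$ of degree at most
$(m+j(k-1))/2$ such that for all $n$ and $\theta$,
\[ \ee(Fe^{\ii\theta f})=\phi(\theta)\sum_{j=0}^{M-1}a_j(n)(\ii\theta)^j
+O(n^{m/2}\tau^M). \]
\end{lemma}

\begin{proof} Use induction on $M$, for all $m$ and $F$ at once. The
case $M=0$ is part of Lemma \ref{poisson}. For $M \geq 1$ write
$F=\bar F-\cL G$. Exchangeability gives
$-\ee(h\,\cL G)=\frac{n}{2}\ee(\Delta h\,\Delta G)$ for every function
$h$. Taking $h=e^{\ii\theta f}$,
\[ \ee(Fe^{\ii\theta f})=\bar F(n)\phi(\theta)+\frac{n}{2}
\ee\big(e^{\ii\theta f}(e^{\ii\theta\Delta f}-1)\Delta G\big). \]
Expand $e^{\ii\theta\Delta f}$ to order $M-1$. By the Cauchy-Schwarz
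inequality and Lemma \ref{poisson}, the remainder contributes at most
$n\,\ee(|\Delta G|\,|\theta\Delta f|^M)=O(n^{m/2}\tau^M)$. Thus
\begin{equation} \label{recursion}
\ee(Fe^{\ii\theta f})=\bar F(n)\phi(\theta)+\sum_{j=1}^{M-1}
\frac{(\ii\theta)^j}{j!}\ee(F_je^{\ii\theta f})+O(n^{m/2}\tau^M),
\end{equation}
where $F_j=\frac12\Gamma(G,f,\ldots,f)$ with $j$ copies of $f$. By
Lemma \ref{gamma}, $F_j \in \cA_{m+j(k-1)}$. Apply the inductive
hypothesis to $F_j$ with $M-j$ in place of $M$. The resulting error is
of order $|\theta|^jn^{(m+j(k-1))/2}\tau^{M-j}=n^{m/2}\tau^M$, and the
degrees are as stated. \end{proof}

\begin{lemma} \label{cumulants} The $r$th cumulant of $f$ is a
polynomial in $n$ of degree at most $1+r(k-1)/2$. In the Jack case the
coefficient of $n^{1+r(k-1)/2}$ does not depend on $\alpha$. The
cumulants of $W$ satisfy $\kappa_r=O(n^{1-r/2})$, and the coefficients
of $P_j$ are $O(n^{-j/2})$.
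\end{lemma}

\begin{proof} Take $F=f$ and $m=k+1$ in Lemma \ref{iterate}. The left
side is $-\ii\phi'(\theta)$. Letting $\theta \to 0$ with $n$ fixed
shows that $j!\,a_j(n)$ is the $(j+1)$st cumulant of $f$. This proves
the first and third assertions.

For the second, it suffices to show that the recursion
(\ref{recursion}) can be run for $\alpha$ and for $1$ with the same top
parts throughout. The starting polynomials have the same top part by
Lemma \ref{weights}. Suppose that
$F^{(1)}=\bar F^{(1)}-\cL^{(1)}G^{(1)}$ is the decomposition used for
$\alpha=1$, and that $F \in \cA_m$ has the same top part as $F^{(1)}$.
By Lemma \ref{gamma},
\[ F-\bar F^{(1)}+\cL^{(\alpha)}G^{(1)} \in \cA_{m-1}. \]
Decomposing this element by Lemma \ref{poisson} gives
$F=\bar F-\cL^{(\alpha)}G$, where $\bar F$ and $G$ have the same top
parts as $\bar F^{(1)}$ and $G^{(1)}$. By Lemma \ref{gamma} again, the
top parts of the $F_j$ agree as well. \end{proof}

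\begin{prop} \label{lowprop} Fix $l \geq 1$. For large $n$ and
$|t| \leq n^{0.49}$,
\[ \Big|\psi(t)-e^{-t^2/2}\sum_{j<l}P_j(\ii t)\Big|
\leq Cn^{-l/2}|t|\big(e^{-t^2/8}+n^{-1/2}\big). \]
\end{prop}

\begin{proof} One may assume $t \geq 0$. Let $M=50l+100$ and
$K(t)=\sum_{r=2}^M\kappa_r(\ii t)^r/r!$. With $\theta=t/v_n$, the case
$F=f$ of Lemma \ref{iterate} reads
\[ \psi'(t)-K'(t)\psi(t)=O\big(\sqrt{n}\,(t/\sqrt{n})^M\big)
=O(n^{-(l+1)/2}). \]
By Lemma \ref{cumulants}, $K'(t)=-t(1+O(n^{-0.01}))$, so the real part
of $K$ decreases on $[0,n^{0.49}]$. Hence
\[ \psi(t)-e^{K(t)}=\int_0^te^{K(t)-K(s)}\big(\psi'(s)-K'(s)\psi(s)\big)ds
=O(tn^{-(l+1)/2}). \]

Next let $V(y)=\sum_{r=3}^M\kappa_r(\ii t)^ry^{r-2}/r!$, so that
$K(t)=-t^2/2+V(1)$. For $0 \leq y \leq 1$ one has $|V(y)| \leq t^2/4$,
and the $j$th derivative of $V$ is $O(t^2(t/\sqrt{n})^j)$. Taylor's
theorem for $e^{V(y)}$ gives
\[ \Big|e^{V(1)}-\sum_{j<l}P_j(\ii t)\Big|
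\leq Ce^{t^2/4}(t/\sqrt{n})^l(t^2+t^{2l}). \]
Multiplying by $e^{-t^2/2}$ completes the proof. \end{proof}

\section{High Frequencies} \label{high}

Throughout this section $n$ is large and $R=\sqrt{n}$. A quantity is
{\it negligible} if it is $O(n^{-M})$ for every $M$. Subsection
\ref{corners} shows that, outside an event of negligible probability,
many corners can be switched at bounded cost. Subsection \ref{blocks}
arranges some of them into blocks suited to a given frequency.
Subsection \ref{switch} deduces the bound on $\phi$.

\subsection{Corners which can be switched} \label{corners}

Call a removable box $x$ of $\mu$ {\it $\epsilon$-balanced} if
\[ u(\mu-x,x) \geq \epsilon/R \quad \text{and} \quad
d(\mu-x,x) \geq \epsilon R. \]
By part 1 of Lemma \ref{local}, both $Ru(\mu-x,x)$ and $d(\mu-x,x)/R$
then lie in $[\epsilon,C_0/\epsilon]$.

\begin{lemma} \label{many} Let $\epsilon=2^{-10}$. There is a constant
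$\delta>0$ such that, outside an event of negligible probability,
$\lambda$ has at least $\delta R$ boxes which are
$\epsilon/2$-balanced.
\end{lemma}

\begin{proof} Let $\ell=\lfloor n^{1/5} \rfloor$. Starting from
$\lambda$, remove $\ell$ boxes in succession, taking $x$ from the
current diagram $\mu$ with probability $d(\mu-x,x)/|\mu|$. Every
diagram encountered has size at least $n/2$, and has at most $2R$
addable and at most $2R$ removable boxes. Given the past, a step
therefore has $d<\epsilon R$ with probability at most
$4\epsilon=2^{-8}$. By (\ref{balance}), the reversed sequence is a
Markov chain with transition probabilities $u$. Given its past, a step
has $u<\epsilon/R$ with probability at most $2\epsilon$. Apply part 1
of Lemma \ref{binom} in each direction. With probability at least
$1-2^{1-\ell}$, half or more of the steps remove a box which is
$\epsilon$-balanced in the current diagram.

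Call $\lambda$ poor if fewer than $\delta R$ of its boxes are
$\epsilon/2$-balanced. Suppose that $\lambda$ is poor, and let
$\mu \subset \lambda$ with $|\lambda\setminus\mu| \leq \ell$. Let $x$
be an $\epsilon$-balanced box of $\mu$ such that $|c_x-c_y|>\ell$ for
all $y \in \lambda\setminus\mu$. No neighbor of $x$ lies in
$\lambda\setminus\mu$, so $x$ is removable from $\lambda$. Since
$(1+C\ell^{-2})^{\ell} \leq 2$, part 2 of Lemma \ref{local} and
(\ref{decay}) show that $x$ is $\epsilon/2$-balanced in $\lambda$. At
most $\ell(\ell+1)=o(R)$ removable boxes of $\mu$ fail the condition on
contents. So $\mu$ has at most $2\delta R$ boxes which are
$\epsilon$-balanced.

Given a poor $\lambda$ and the past, a step thus removes an
$\epsilon$-balanced box with probability at most
$2\delta R\cdot(C_0R/\epsilon)\cdot(2/n)=4C_0\delta/\epsilon$. Choose
$\delta$ to make this $2^{-8}$. By Lemma \ref{binom}, the conditional
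probability that half or more of the steps do so is at most $1/2$.
Comparison with the first paragraph shows that $\lambda$ is poor with
probability at most $2^{2-\ell}$. \end{proof}

Let $\cD \subset \zz$ contain no two consecutive integers, and call
$(i,j)$ a $\cD$-box if $j-i \in \cD$. No two $\cD$-boxes share a side.
The {\it base} $\nu$ of $\lambda$ is obtained by deleting all removable
$\cD$-boxes. Adding or deleting a $\cD$-box does not affect whether
another one is addable or removable. Hence a base $\nu$ has no
removable $\cD$-box, and the diagrams with base $\nu$ are exactly the
$\nu \cup T$ with $T \subset \cX$, where $\cX$ is the set of
$\cD$-boxes addable to $\nu$.

It is convenient to use the probability measure
$Q(\lambda)=e^{-n}n^{|\lambda|}\pi(\lambda)/|\lambda|!$ on diagrams of
all sizes. Conditioning it on $|\lambda|=n$, an event of probability at
least $1/(CR)$, gives $\pp$. By (\ref{balance}),
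$Q(\mu+x)/Q(\mu)=nu(\mu,x)/d(\mu,x)$. Part 2 of Lemma \ref{local} now
gives
\begin{equation} \label{gibbs}
Q(\nu \cup T)=Q(\nu)\prod_{x \in T}r_x\prod_{\{x,y\} \subset T}e^{I(x,y)},
\end{equation}
where $r_x=nu(\nu,x)/d(\nu,x)$ and
$I(x,y)=\log(\sigma(x,y)\sigma(y,x))$. By (\ref{decay}) and the
separation of contents,
\begin{equation} \label{summable}
0 \leq I(x,y) \leq C(c_x-c_y)^{-2}, \qquad
\sum_{y \in \cX\setminus\{x\}}I(x,y) \leq C.
\end{equation}

If $x \in T$ is $\epsilon/2$-balanced in $\lambda=\nu \cup T$, then
$Q(\lambda)/Q(\lambda-x)$ is bounded above and below by positive
constants. By (\ref{gibbs}) and (\ref{summable}), it follows that
$|\log r_x| \leq C_1$ for a constant $C_1$ independent of $\cD$. Call
any $x \in \cX$ {\it good} if $|\log r_x| \leq C_1$. Call a base $\nu$
{\it regular} if $|\nu| \leq n$, it has at most $LR$ rows and columns,
and at least $\delta R/8$ boxes of $\cX$ are good.

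\begin{lemma} \label{regular} One can choose $\cD$, depending on $n$,
so that the base of $\lambda$ is regular outside an event of negligible
probability.
\end{lemma}

\begin{proof} Independently of $\lambda$, toss a fair coin for each
integer. Put $j$ in $\cD$ if coin $j$ shows heads and coin $j+1$ shows
tails. The values of $j-i$ for distinct removable boxes differ by at
least $2$. So given $\lambda$, these boxes are $\cD$-boxes
independently, each with probability $1/4$. By Lemma \ref{many}, part 2
of Lemma \ref{binom} and part 3 of Lemma \ref{local}, the probability
of an irregular base is negligible on average over $\cD$. Some $\cD$
does at least as well as the average. \end{proof}

This choice of $\cD$ is fixed from now on.

\subsection{Construction of blocks} \label{blocks}

For $0 \leq j \leq k-1$ let $f_j=\partial f/\partial p_j$, with $f_j=0$
for odd $j$ in the shifted case. By Lemma \ref{weights},
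$f_j \in \cA_{k-1-j}$ and $f_{k-1}=k$. A regular base has
$p_j(\nu)=O(R^{j+2})$, and so $f_j(\nu)=O(R^{k-1-j})$. The following
lemma is deterministic.

\begin{lemma} \label{blocklemma} There is a constant $\theta_0>0$ with
the following property. Let $\nu$ be regular, let
$R^{-(k-1)-1/20} \leq \theta \leq \theta_0$, and let
$m=\lfloor R^{1/4} \rfloor$. Then there are sets $B_1,\ldots,B_m$ of at
most $2^{k-1}$ good boxes each, split as $B_a=B_a^+ \sqcup B_a^-$, such
that the numbers
\[ w_{a,j}=\sum_{x \in B_a^+}c_x^j-\sum_{x \in B_a^-}c_x^j, \qquad
\omega_a=\theta\sum_{j=0}^{k-1}f_j(\nu)w_{a,j} \]
and the sets satisfy the following.
\begin{enumerate}
\item Contents of boxes in different $B_a$ differ by at least
$R^{1/2}$.
\item $w_{a,0}=0$, and $\theta|w_{a,j}| \leq CR^{j-k+1}$ for
$j \leq k-1$.
\item $R^{-1/10}/C \leq |\omega_a| \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof} {\it Step 1: cubes.} Let $Y_0$ be the set of good boxes.
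We construct sets $Y_0 \supset \cdots \supset Y_{k-2}$, each of size at
least $R/C$, and vectors $h_1,\ldots,h_{k-2} \in \zz^2$ of length at
most $C$, with
\[ Y_q=\{x \in Y_{q-1}: x+h_q \in Y_{q-1}\}. \]
The increments $\eta_q=c_{x+h_q}-c_x$, which do not depend on $x$, will
satisfy $\eta_q \geq 2$ and $\eta_q>\eta_1+\cdots+\eta_{q-1}$.

List $Y_{q-1}$ as $x_1,\ldots,x_N$ by increasing content. Along the
list, row indices decrease and column indices increase, and all are at
most $LR+1$. Hence for any $s \geq 1$,
\begin{equation} \label{gaps}
\sum_{a=1}^{N-s}\|x_{a+s}-x_a\|_1 \leq 2s(LR+1).
\end{equation}
Take for $s$ a constant with $2s>\eta_1+\cdots+\eta_{q-1}$. Since
$N \geq R/C$, at least half of these differences have bounded length.
One of them therefore occurs at least $R/C$ times, and we call it
$h_q$. Since $\eta_q \geq 2s$, this completes the construction.

For $E \subset \{1,\ldots,q\}$ let $h_E$ and $\eta_E$ be the
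corresponding sums. If $x \in Y_q$, the $2^q$ boxes $x+h_E$ are
distinct and good, and we call them the cube at $x$. Fix an integer
constant $s_0 \geq 1$ with $2s_0>\eta_1+\cdots+\eta_{k-2}$ for every
regular $\nu$.

{\it Step 2: pairs of cubes.} Let $l$ and $s$ be any integers with
$0 \leq l \leq k-2$ and $s_0 \leq s \leq R^{19/20}$. The constants in
this step do not depend on them. Put $q=k-2-l$ and
\[ \Lambda(z)=\sum_{E \subset \{1,\ldots,q\}}(-1)^{q-|E|}
\sum_{j=0}^{k-1}f_j(\nu)(z+\eta_E)^j. \]
This is a $q$-fold difference of a polynomial of degree $k-1$. So
$\Lambda'$ has degree $l$ and leading coefficient at least $1$, and its
coefficient of $z^j$ is $O(R^{l-j})$. Consequently
$|\Lambda'| \leq CR^l$ on the interval spanned by the contents of
$\cX$. Also $|\Lambda'(z)| \geq (\rho R)^l$ for real $z$ at distance at
least $\rho R$ from the real parts of all the roots of $\Lambda'$.

Now list $Y_q$ as $x_1,\ldots,x_N$ by increasing content, and consider
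the $N-s$ pairs $(x,x')=(x_a,x_{a+s})$. All have $c_{x'}-c_x \geq 2s$.
By (\ref{gaps}), for a suitable $C$ all but $N/4$ of them have
$c_{x'}-c_x \leq Cs$. Keep only these. Discard further each pair for
which $[c_x,c_{x'}]$ comes within $\rho R$ of the real part of a root
of $\Lambda'$. There are at most $l(\rho R+Cs+1)$ such pairs, which is
at most $N/4$ if $\rho>0$ is a small enough constant. At least $N/4$
pairs remain. By the mean value theorem they satisfy
\begin{equation} \label{phase}
sR^l/C_2 \leq |\Lambda(c_{x'})-\Lambda(c_x)| \leq C_2sR^l
\end{equation}
for a constant $C_2$.

Select $m$ of these pairs one at a time. After each selection, discard
all pairs having a member whose content is within $2R^{1/2}$ of that of
a selected box. This removes $O(R^{1/2})$ pairs each time, and
$mR^{1/2}=o(N)$, so the selection can be completed.

For the $a$th selected pair $(x,x')$, let $B_a$ be the union of the
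cubes at $x$ and $x'$. These cubes are disjoint because $s \geq s_0$.
Give $x'+h_E$ the sign $(-1)^{q-|E|}$ and give $x+h_E$ the opposite
sign. Then part 1 holds, and
$\omega_a=\theta(\Lambda(c_{x'})-\Lambda(c_x))$. Moreover $w_{a,j}$ is
a $(q+1)$-fold difference of $z^j$, with $q$ bounded steps and one step
of size $O(s)$. It vanishes for $j \leq q$, and in general
\begin{equation} \label{wbound}
|w_{a,j}| \leq CsR^{j-q-1}=CsR^l\cdot R^{j-k+1}.
\end{equation}

{\it Step 3: choice of $l$ and $s$.} Put $\theta_0=1/(C_2s_0)$. Let $l$
be the largest element of $\{0,\ldots,k-2\}$ with
$\theta R^l \leq \theta_0$. Then $\theta R^{l+1} \geq R^{-1/20}$, by
maximality if $l<k-2$ and by hypothesis if $l=k-2$. Let $s$ be the
largest integer with $s \leq R^{19/20}$ and $\theta sR^l \leq 1/C_2$.
Then $s \geq s_0$, and either $\theta sR^l \geq 1/(2C_2)$ or
$s \geq R^{19/20}/2$. In both cases
\[ \tfrac12R^{-1/10} \leq \theta sR^l \leq 1/C_2. \]
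Parts 2 and 3 now follow from (\ref{wbound}) and (\ref{phase}).
\end{proof}

\subsection{Decay of the characteristic function} \label{switch}

\begin{prop} \label{highprop} The quantity $|\phi(\theta)|$ is
negligible, uniformly for $R^{-(k-1)-1/20} \leq |\theta| \leq \theta_0$.
\end{prop}

\begin{proof} One may assume $\theta>0$. For each regular base $\nu$
fix blocks as in Lemma \ref{blocklemma}. If $\lambda=\nu \cup T$, call
$B_a$ {\it active} when $T \cap B_a$ is $B_a^+$ or $B_a^-$.

Under $Q$, condition on $\nu$ and on $T\setminus B_a$. The block $B_a$
consists of boundedly many good boxes. So by (\ref{gibbs}) and
(\ref{summable}) it is active with probability at least some constant
$p>0$. By part 2 of Lemma \ref{binom}, the event that $\nu$ is regular
and fewer than $pm/2$ blocks are active has $Q$-probability at most
$e^{-pm/8}$. Its $\pp$-probability is at most $CRe^{-pm/8}$, which is
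negligible.

Now work under $\pp$. Condition on $\nu$, on the set of active blocks,
and on the part of $T$ outside the active blocks. By Lemma
\ref{regular} and the previous paragraph, it is enough to bound the
conditional expectation of $e^{\ii\theta f}$ when $\nu$ is regular and
$m' \geq pm/2$ blocks are active. Number these $1,\ldots,m'$. Put
$\xi_a=1$ if $T \cap B_a=B_a^+$ and $\xi_a=0$ otherwise, and let
$\lambda_{\xi}$ be the resulting diagram. Since $w_{a,0}=0$, all
$2^{m'}$ diagrams $\lambda_{\xi}$ have size $n$. Thus the conditional
law of $\xi$ is proportional to $Q(\lambda_{\xi})$ on the whole of
$\{0,1\}^{m'}$.

By (\ref{gibbs}),
\[ \log Q(\lambda_{\xi})=\log Q(\lambda_0)+\sum_a\beta_a\xi_a+V(\xi),
\qquad V(\xi)=\sum_{a<b}V_{ab}\xi_a\xi_b. \]
Here $\beta_a$ is the effect of switching block $a$ alone, so
$|\beta_a| \leq C$ by goodness and (\ref{summable}). The coefficient
$V_{ab}$ is a signed sum of the $I(x,y)$ with $x \in B_a$ and
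$y \in B_b$. It is $O(1/R)$ by part 1 of Lemma \ref{blocklemma}. Hence
$V=O(m^2/R)=O(R^{-1/2})$.

Next, $p_j(\lambda_{\xi})=p_j(\lambda_0)+\sum_aw_{a,j}\xi_a$, so
\[ Z(\xi)=\theta f(\lambda_{\xi})-\theta f(\lambda_0)
-\sum_a\omega_a\xi_a \]
is a polynomial in $\xi$ of degree at most $k$. Since $|\cX| \leq 2R$,
one has $p_j(\lambda_{\xi})=p_j(\nu)+O(R^{j+1})$. Therefore
$f_j=f_j(\nu)+O(R^{k-2-j})$ on the segment joining the vectors
$(p_i(\lambda_0))_i$ and $(p_i(\lambda_{\xi}))_i$. The mean value
theorem and part 2 of Lemma \ref{blocklemma} give
\[ |Z(\xi)| \leq C\sum_{j=0}^{k-1}R^{k-2-j}\cdot mR^{j-k+1}=O(R^{-3/4}). \]

Lemma \ref{bits} now applies with $\zeta=O(R^{-1/2})$ and
$\omega=R^{-1/10}/C$. Since $\omega^2m' \geq R^{1/20}/C$ and $M$ is
arbitrary, the conditional expectation is negligible. \end{proof}

\section{Rates of Convergence} \label{rates}

Subsection \ref{expansion} proves the main theorem and reduces the
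study of $\cE_n$ to two cumulants. The other three subsections evaluate
these cumulants in the examples.

\subsection{Edgeworth expansion for character ratios} \label{expansion}

\begin{theorem} \label{main} Let $W$ be as in Subsection
\ref{background}, either in the Jack case with $\alpha>0$ and
$k \geq 2$, or in the shifted case with $k \geq 3$ odd. There is a
constant $C$, depending only on $k$ and $\alpha$, such that for all
$n \geq k$ and all real $x$,
\[ |\pp(W \leq x)-\Psi_k(x)| \leq Cn^{-k/2}. \]
\end{theorem}

\begin{proof} One may assume that $n$ is large. Apply Theorem
\ref{esseen} with $l=k$ and $T=\theta_0v_n \asymp n^{k/2}$. By Lemma
\ref{cumulants}, $\sup|\Psi_k'| \leq C$, so the last term is
$O(n^{-k/2})$. By Proposition \ref{lowprop}, the integral over
$|t| \leq n^{0.49}$ is $O(n^{-k/2})$. Since
$v_nR^{-(k-1)-1/20}=O(n^{0.475})$, Proposition \ref{highprop} shows
that $\psi(t)=\phi(t/v_n)$ is negligible for
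$n^{0.49} \leq |t| \leq T$. So is $e^{-t^2/2}\sum_{j<k}P_j(\ii t)$, and
the theorem follows. \end{proof}

\begin{cor} \label{conseq} In the setting of Theorem \ref{main}, the
following hold.
\begin{enumerate}
\item $\cE_n=|\kappa_3|/(6\sqrt{2\pi})+O(n^{-1})$. In particular
$\cE_n=O(n^{-1/2})$.
\item If $k$ is even, then $\cE_n=O(n^{-1})$ and
$|\kappa_4| \leq C\cE_n+O(n^{-3/2})$.
\item $\max_x\pp(W=x)=O(n^{-k/2})$. If $b_nW$ is integer valued for
some $b_n \asymp n^{k/2}$, then this order is attained, and no
continuous functions approximate $\pp(W \leq x)$ uniformly with error
$o(n^{-k/2})$.
\end{enumerate}
\end{cor}

\begin{proof} By Lemma \ref{cumulants}, $\Psi_k=\Psi_2+O(n^{-1})$
uniformly. The maximum of $|x^2-1|\varphi(x)$ is $\varphi(0)$, which
proves part 1.

The third cumulant of $f$ is a polynomial in $n$ of degree at most
$(3k-1)/2$. If $k$ is even, its degree is therefore at most $3k/2-1$.
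Thus $\kappa_3=O(n^{-1})$, and part 1 gives $\cE_n=O(n^{-1})$. Next let
\[ h(x)=\int_{-1}^1(1-|t|)\cos(tx)\,dt=\frac{2(1-\cos x)}{x^2}. \]
Since $h'$ is integrable, integration by parts gives
$|\ee h(W)-\int h\varphi| \leq C\cE_n$. On the other hand, Proposition
\ref{lowprop} with $l=3$ gives
\[ \ee h(W)-\int h\varphi=\frac{\kappa_4}{24}
\int_{-1}^1(1-|t|)t^4e^{-t^2/2}dt+O(n^{-3/2}). \]
This proves part 2.

The upper bound in part 3 holds because $\Psi_k$ is continuous. If
$b_nW$ is integer valued, then by Chebyshev's inequality at most
$4b_n+1$ values carry probability at least $3/4$. Finally, a continuous
function misses a distribution function by at least half of its largest
jump. \end{proof}

\subsection{Example: Cayley graphs generated by cycles}

Let $\alpha=1$. Then $|\cC|^{1/2}W$ is the scalar by which the sum of
the $k$-cycles acts in the representation $\lambda$, and it is an
integer. Its $r$th moment is the number of $r$-tuples of $k$-cycles
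whose product is the identity.

Call such a tuple connected if it generates a group which is transitive
on the set of points moved by at least one of its members. If there are
$b$ such points, the Riemann-Hurwitz formula gives
$r(k-1) \geq 2b-2$ for a connected tuple. The cases of equality are
counted by the following result.

\begin{lemma} \label{hurwitz} (\cite{LO}, Lemma 2.1 and Theorem 4.2)
Let $2 \leq e_i \leq b$ and $\sum_{i=1}^r(e_i-1)=2b-2$. Consider the
transitive tuples of cycles of lengths $e_1,\ldots,e_r$ in $S_b$ whose
product is the identity. Up to simultaneous conjugation their number is
$1$ if $r=3$, and $\min_ie_i(b+1-e_i)$ if $r=4$.
\end{lemma}

\begin{lemma} \label{k3k4} For Plancherel measure,
$\kappa_4=k^2(k^2-3)n^{-1}+O(n^{-2})$. If $k$ is odd, then
$\kappa_3=k^{3/2}n^{-1/2}+O(n^{-3/2})$.
\end{lemma}

\begin{proof} Write $(n)_b=n(n-1)\cdots(n-b+1)$, so that
$|\cC|=(n)_k/k$. The largest value of $b$ for a connected tuple is
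$(3k-1)/2$ when $r=3$ and $k$ is odd, and is $2k-1$ when $r=4$. Both
are coprime to $k$. An element of $S_b$ commuting with a transitive
tuple has all its cycles of one length, and it preserves the support of
each $k$-cycle. That length divides $b$ and $k$, so it is $1$. Hence
each class in Lemma \ref{hurwitz} accounts for exactly $(n)_b$ tuples
in $S_n$. Connected tuples moving fewer points number $O(n^{b-1})$.

In a tuple whose product is the identity, each nontrivial orbit carries
at least two of the cycles. So every triple is connected, and for odd
$k$
\[ |\cC|^{3/2}\kappa_3=(n)_{(3k-1)/2}+O(n^{(3k-3)/2}). \]
A quadruple which is not connected consists of two mutually inverse
pairs with disjoint supports, and there are $3(n)_{2k}/k^2$ of these.
Therefore
\[ |\cC|^2\kappa_4=k^2(n)_{2k-1}+\frac{3}{k^2}\big((n)_{2k}-(n)_k^2\big)
+O(n^{2k-2}), \]
which is $(k^2-3)n^{2k-1}+O(n^{2k-2})$. \end{proof}

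\begin{theorem} \label{cayley} Let
$W=|\cC|^{1/2}\chi^{\lambda}(\cC)/\dim(\lambda)$ with $\lambda$
Plancherel distributed.
\begin{enumerate}
\item If $k$ is odd, then $\cE_n=k^{3/2}/(6\sqrt{2\pi n})+O(n^{-1})$.
\item If $k$ is even, then $\cE_n \asymp n^{-1}$. For even $k \geq 4$,
\[ \cE_n=\frac{k^2(k^2-3)}{24n}\max_x\big(|x^3-3x|\varphi(x)\big)
+O(n^{-2}). \]
\item The error in Theorem \ref{main} has optimal order. The largest
multiplicity of an eigenvalue of the Cayley graph generated by $\cC$
has exact order $n!\,n^{-k/2}$.
\end{enumerate}
\end{theorem}

\begin{proof} Everything except the displayed formula follows from
Corollary \ref{conseq} and Lemma \ref{k3k4}. For even $k$, transposing
$\lambda$ changes the sign of $W$. So $\kappa_3=\kappa_5=0$ and
$\Psi_4=\Phi-\frac{\kappa_4}{24}(x^3-3x)\varphi$. If $k \geq 4$,
Theorem \ref{main} and Lemma \ref{cumulants} give
$\pp(W \leq x)=\Psi_4(x)+O(n^{-2})$ uniformly in $x$. \end{proof}

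\subsection{Example: Jack measure and perfect matchings}

Join two perfect matchings of $2n$ points if their union consists of
one cycle of length $2k$ and $n-k$ doubled edges. For $\alpha=2$, the
variable $(2^{k-1}|\cC|)^{1/2}W$ is distributed as a uniformly chosen
eigenvalue of the adjacency matrix of this graph \cite{F4}. Each
eigenvalue is an integer multiple of a spherical function value, which
is an average of character values of $S_{2n}$. The eigenvalues are thus
rational algebraic integers, and so integers.

\begin{theorem} \label{jack} Fix $\alpha>0$ and let $W$ be as in the
Jack case. Then $\cE_n=k^{3/2}/(6\sqrt{2\pi n})+O(n^{-1})$ for odd $k$,
and $\cE_n \asymp n^{-1}$ for even $k$. For $\alpha=2$ the error in
Theorem \ref{main} has optimal order.
\end{theorem}

\begin{proof} The normalization $v_n$ does not depend on $\alpha$. By
Lemma \ref{cumulants}, the estimates of Lemma \ref{k3k4} therefore hold
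for every $\alpha$. Now apply Corollary \ref{conseq}. \end{proof}

\subsection{Example: Projective representations}

Let $\tilde S_n$ be Schur's double cover of $S_n$, with central element
$z$. We use the following part of Schur's theory \cite{HH}. Each
partition $\lambda$ of $n$ with distinct parts indexes one or two
irreducible representations in which $z$ acts as $-1$, and all such
representations arise in this way. The squares of the dimensions of
those indexed by $\lambda$ add up to $2^{n-l(\lambda)}g_{\lambda}^2$.
For odd $k$ there is a conjugacy class $\tilde\cC$ which maps
bijectively onto $\cC$, and on which their character ratio is
$2^{-(k-1)/2}X^{\lambda}_{(k,1^{n-k})}/g_{\lambda}$.

\begin{theorem} \label{spin} Let $k \geq 3$ be odd and let $W$ be as in
the shifted case. Then $\cE_n=k^{3/2}/(6\sqrt{2\pi n})+O(n^{-1})$, and
the error in Theorem \ref{main} has optimal order.
\end{theorem}

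\begin{proof} The sum of the elements of $\tilde\cC$ acts by the scalar
$|\cC|^{1/2}W$. This is a rational algebraic integer, so part 3 of
Corollary \ref{conseq} gives the second assertion.

Take the trace of the cube of this sum on the part of the regular
representation where $z=-1$. It shows that $|\cC|^{3/2}\kappa_3$ is a
signed count of the triples of $k$-cycles whose product is the
identity. The sign is $+1$ if the lifts to $\tilde\cC$ have product
$1$, and $-1$ if they have product $z$. It is unchanged by simultaneous
conjugation. By Lemma \ref{hurwitz} and the proof of Lemma \ref{k3k4},
the triples moving $(3k-1)/2$ points form one orbit of size
$(n)_{(3k-1)/2}$, and there are $O(n^{(3k-3)/2})$ other triples. Hence
$|\kappa_3|=k^{3/2}n^{-1/2}+O(n^{-3/2})$, and part 1 of Corollary
\ref{conseq} completes the proof. \end{proof}

\end{document}
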